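\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Smooth densities for infinitely degenerate\\ stochastic delay equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic delay equations can have smooth densities even when their noise degenerates. For Brownian equations with hereditary drift, Bell and Mohammed proved this when the noise coefficient vanishes at a polynomial rate on a hypersurface. We determine exactly which rates are admissible. The answer depends on the time horizon. Smoothness is guaranteed during the first $k+1$ delay periods if and only if a $k$-fold iterate of the rate satisfies a condition of Hartman--Wintner type. Many degeneracies of infinite order are admissible at all times. Exponential degeneracy, which is tolerated in the theory without delay, is never admissible beyond the second period. The criterion is sharp for every subordinate Brownian motion other than a compound Poisson process, in particular for Brownian and isotropic stable noise. The noise coefficient need only be measurable. The proofs rest on a Gaussian representation of the noise over short time windows and on an induction for occupation times.
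\end{abstract}

\section{Introduction}

A basic question about a stochastic equation is whether its solution has a smooth density. For diffusions this is closely tied to hypoellipticity, and the tools of partial differential equations are available. For equations with memory there is no such finite dimensional description, and much less is known when the noise degenerates.

Smooth densities for elliptic equations with memory were obtained by Kusuoka and Stroock \cite{KS1}. The degenerate theory was started by Bell and Mohammed \cite{BM91,BM95}. In \cite{BM95} they consider
\begin{equation}\label{eq:BM}
dX(t)=H(t,X)\,dt+g(t,X(t-r))\,dW(t),
\end{equation}
where $r>0$ is a delay and $H$ is a smooth functional of the whole past. Under a non-degeneracy assumption on the initial path, they show that $X(t)$ has a smooth density if $g$ is smooth and $gg^{\mathsf T}$ degenerates at most polynomially on a hypersurface. Degenerate functional equations were studied further in \cite{Ta}, and a bracket condition for equations with discrete delays was given in \cite{CE}.

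Without delay, degeneracies of infinite order are well understood. Kusuoka and Stroock \cite{KS2} showed that $\partial_1^2+\exp(-|x_1|^{-p})\partial_2^2+\partial_3^2$ is hypoelliptic exactly when $p<1$. Bell and Mohammed \cite{BMD} extended H\"ormander's theorem to general operators with exponential degeneracies in this range. This raises two questions about \eqref{eq:BM}. Is exponential degeneracy admissible? What is the exact threshold? To our knowledge, neither has been answered.

We answer both, and allow the noise to jump. Suppose that the noise is a Brownian motion run with a subordinator of Laplace exponent $\phi$. The choice $\phi(u)=u$ gives \eqref{eq:BM}, and $\phi(u)=u^{\alpha/2}$ gives isotropic $\alpha$-stable noise. Suppose that the smallest singular value of $g$ is at least $\omega(R)$ at distance $R$ from the degeneracy set. For $0<\delta\leq1$, put
\begin{equation}\label{eq:scales}
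\delta_0=\delta,\qquad \delta_{j+1}=\delta\,\omega(\delta_j),\qquad j\geq0 .
\end{equation}
We prove that $X(t)$ has a smooth density for $0<t\leq(k+1)r$ whenever
\begin{equation}\label{eq:HW}\tag{$\mathrm{HW}_k$}
\lim_{\delta\downarrow0}\frac{\log(1/\delta_k)}{\phi(\delta^{-2})}=0 .
\end{equation}
Conversely, if \eqref{eq:HW} fails and $t_*>kr$, there is a scalar equation with a linear drift whose solution has no smooth density from time $t_*$ on. For $k=0$ the condition is that of Hartman and Wintner for the noise itself \cite{HW,KnS}.

For Brownian noise and $\omega(R)=\exp(-R^{-p})$, smoothness on $(r,2r]$ is therefore guaranteed exactly when $p<2$. After time $2r$ it can fail for every $p>0$. On the other hand, all the rates $\exp(-(\log 1/R)^b)$ are admissible at all times. The positive result also requires no regularity of $g$, and only a measure condition on the set where $g$ is small.

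The argument uses two known devices. The first is that a delayed integrand is known in advance on a window shorter than the delay, as in \cite{BM91,BM95}, where non-degeneracy is also propagated from one period to the next. The second is that the jumps become Gaussian after conditioning on the subordinator, as in \cite{Ku}. The new ingredients are an occupation estimate which loses nothing in the scales \eqref{eq:scales}, and a drift which erases the past and makes that estimate sharp.

Section \ref{sec:model} introduces the equations and gives examples. Section \ref{sec:smooth} proves that \eqref{eq:HW} is sufficient (Theorem \ref{thm:smooth}), and Section \ref{sec:sharp} proves that it is necessary (Theorem \ref{thm:sharp}). A deterministic lemma is proved in the Appendix.

\section{Delay equations with degenerate noise}\label{sec:model}

\subsection{Notation}

Fix $r,T>0$. Let $\DD$ be the space of c\`adl\`ag paths $[-r,T]\to\R^d$, with the uniform norm and the $\sigma$-algebra generated by the evaluations. We write $|A|$ for the Lebesgue measure of a set $A$.

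Let $S$ be a subordinator with $\E e^{-uS(t)}=e^{-t\phi(u)}$. We assume throughout that $\phi$ is unbounded, which excludes only compound Poisson subordinators. Since $\phi$ is concave and $\phi(0)=0$,
\begin{equation}\label{eq:concave}
\phi(cu)\geq c\,\phi(u)\quad(0<c\leq1),\qquad \phi(cu)\leq c\,\phi(u)\quad(c\geq1).
\end{equation}
For bounded Borel $b\geq0$ we have
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\int_u^t b\,dS\Big)=\exp\Big(-\int_u^t\phi(b(s))\,ds\Big).
\end{equation}
Integrals from $u$ to $t$ are taken over $(u,t]$.

The driving noise is $Z=B\circ S+Z'$. Here $B$ is a Brownian motion in $\R^m$, $Z'$ is an arbitrary L\'evy process in $\R^m$ (possibly zero), and $B,S,Z'$ are independent. We denote by $(\F_t)$ the usual augmentation of the filtration of $Z$.

\begin{definition}
A \emph{gauge} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,1]$ which is positive on $(0,\infty)$.
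\end{definition}

For a gauge $\omega$, each $\delta_j$ in \eqref{eq:scales} is a positive continuous function of $\delta$, and $\delta=\delta_0\geq\delta_1\geq\cdots$. Thus \eqref{eq:HW} implies $(\mathrm{HW}_j)$ for $j\leq k$.

\begin{remark}\label{rem:const}
Constants in the gauge do not affect \eqref{eq:HW}. Let $0<c\leq1$, and let $\tilde\delta_j$ be the scales of the gauge $c\,\omega(c\,\cdot)$. By induction,
$c^{-1}\delta_j(c^2\delta)\leq\tilde\delta_j(\delta)\leq\delta_j(\delta)$.
The claim follows from \eqref{eq:concave}.
\end{remark}

\subsection{The model}

For a deterministic c\`adl\`ag path $\eta$ on $[-r,0]$, consider
\begin{equation}\label{eq:main}
\begin{split}
X(t)&=\eta(0)+\int_0^tH(s,X)\,ds+\int_0^t g(s,X)\,dZ(s),\qquad t\in[0,T],\\
X(t)&=\eta(t),\qquad t\in[-r,0].
\end{split}
\end{equation}
The coefficients $H:[0,T]\times\DD\to\R^d$ and $g:[0,T]\times\DD\to\R^{d\times m}$ are jointly measurable. We fix a gauge $\omega$ and impose the following conditions.

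\begin{assumption}\leavevmode
\begin{description}
\item[$(\mathbf A_1)$] $H(t,x)$ depends only on the restriction of $x$ to $[-r,t]$, and $H(\cdot,0)$ is bounded. Each $H(t,\cdot)$ is infinitely Fr\'echet differentiable, with
\[
K_n:=\sup_{t,x}\|D^nH(t,x)\|<\infty,\qquad n\geq1 .
\]
\item[$(\mathbf A_2)$] $g(t,x)$ depends only on the restriction of $x$ to $[-r,t-r]$, and $g$ is bounded on bounded sets. There is a Borel function $\lambda:[0,T]\times\R^d\to[0,1]$ such that
\[
g(t,x)g(t,x)^{\mathsf T}\geq\lambda(t,x(t-r))^2\,I .
\]
\item[$(\mathbf A_3)$] There is $\rho>0$ such that, for every $t$ and every ball $U\subset\R^d$ of radius $R\leq1$,
\[
\big|\{y\in U:\lambda(t,y)\geq\omega(R)\}\big|\geq\rho\,|U| .
\]
\item[$(\mathbf A_4)$] The set $\{s:\lambda(s,\eta(s-r))>0\}$ has positive measure in every subinterval of $[0,r\wedge T]$ of positive length.
\end{description}
\end{assumption}

For $s\leq u+r$, the matrix $g(s,X)$ is determined by the path of $X$ up to time $u$. Hence \eqref{eq:main} has a unique adapted c\`adl\`ag solution, built one period at a time: the stochastic integral is determined first, and what remains is a pathwise Lipschitz equation. We write
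\[
a(s):=\lambda(s,X(s-r)),\qquad s\in[0,T].
\]

\subsection{Examples}\label{sec:examples}

We first describe two situations in which $(\mathbf A_3)$ holds.

\begin{enumerate}
\item[i)] \textbf{Moving hypersurfaces.} Let $\lambda(t,y)\geq\omega(|f(t,y)|)$, where the first two derivatives of $f$ in $y$ are bounded, and $|\nabla f|\geq c_0>0$ wherever $|f|\leq c_0$. In a ball of radius $R\leq1$, either the centre or a point reached from it along $\pm\nabla f$ is surrounded by a ball of radius $cR$ on which $|f|\geq cR$. So $(\mathbf A_3)$ holds with the gauge $\omega(c\,\cdot)$, and Remark \ref{rem:const} applies. With a power gauge, this is the type of degeneracy treated in \cite{BM95}.

\item[ii)] \textbf{Porous sets.} The same holds if $\lambda(t,y)\geq\omega(\operatorname{dist}(y,\Sigma_t))$ and every ball of radius $R\leq1$ contains a ball of radius $cR$ disjoint from $\Sigma_t$. The sets $\Sigma_t$ may be fractal and may move discontinuously.
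\end{enumerate}

Next we evaluate \eqref{eq:HW} for $\phi(u)=u^{\alpha/2}$, $0<\alpha\leq2$. Put $x=\log(1/\delta)$, $x_j=\log(1/\delta_j)$ and $\tau(x)=-\log\omega(e^{-x})$. Then
\[
x_0=x,\qquad x_{j+1}=x+\tau(x_j),
\]
and \eqref{eq:HW} reads $x_k=o(e^{\alpha x})$ as $x\to\infty$.

\begin{enumerate}
\item[iii)] \textbf{Polynomial and quasi-polynomial rates.} If $\tau(x)\leq Cx^b$ for large $x$, with $b\geq1$, then $x_k=O(x^{b^k})$. So \eqref{eq:HW} holds for every $k$.

\item[iv)] \textbf{Exponential rates.} For $\omega(R)=\exp(-R^{-p})$ we have $x_1=x+e^{px}$ and $x_2\geq\exp(pe^{px})$. So $(\mathrm{HW}_1)$ holds exactly when $p<\alpha$, and the ratio in $(\mathrm{HW}_2)$ tends to infinity for every $p>0$.

\item[v)] \textbf{Intermediate rates.} Define an increasing bijection $A$ of $[0,\infty)$ by $A(x)=x$ on $[0,1]$ and $A(e^x)=A(x)+1$. Then $A'\leq1$, and so $A'(x)\leq1/(x\log x)$ for $x\geq e$. Hence $A(Cx)-A(x)\to0$ for every $C>0$. Fix $\vartheta>0$ and take a gauge with $\tau(x)=A^{-1}(A(x)+\vartheta)$ for $x\geq0$. Since $\tau(x_j)\leq x_{j+1}\leq2\tau(x_j)$,
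\[
A(x_j)=A(x)+j\vartheta+o(1),\qquad\text{whereas}\qquad A(Ce^{\alpha x})=A(x)+1+o(1).
\]
If $k\vartheta<1<(k+1)\vartheta$, then \eqref{eq:HW} holds and $(\mathrm{HW}_{k+1})$ fails. The conditions are therefore all different.
\end{enumerate}

\section{Smooth densities}\label{sec:smooth}

In this section $(\mathbf A_1)$--$(\mathbf A_4)$ are in force. Fix $\ell\in(0,r\wedge1]$ with $K_1\ell\leq1/4$. A \emph{window} is an interval $[u,t]\subset[0,T]$ with $0<t-u\leq\ell$.

\subsection{A Gaussian representation on a window}

We start with a deterministic fact, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:det}
Let $[u,t]$ be a window and let $x^0$ be a c\`adl\`ag path on $[-r,u]$. Let $\gamma:[u,t]\to[0,1]$ and $w:[u,t]\to\R^d$ be c\`adl\`ag, with $\gamma(u)=0$, $\gamma(t)=1$ and $w(u)=0$. For $y\in\R^d$, let $x_y$ be the continuation of $x^0$ which solves
\[
x_y(s)=x^0(u)+\int_u^sH(v,x_y)\,dv+\gamma(s)y+w(s),\qquad s\in[u,t].
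\]
Then $\Psi(y):=x_y(t)$ is a $C^\infty$ diffeomorphism of $\R^d$ with $\|D\Psi-I\|\leq1/3$. For $n\geq1$, the derivative $D^n(\Psi^{-1})$ is bounded by a constant depending only on $n$ and $K_1,\dots,K_n$.
\end{lemma}

\begin{lemma}[\textbf{Gaussian representation}]\label{lem:gauss}
Let $[u,t]$ be a window. On an extension of the probability space there exist
\begin{itemize}
\item a $\sigma$-algebra $\G\supset\F_u$, and a standard Gaussian vector $\xi$ in $\R^d$ independent of $\G$;
\item a $\G$-measurable copy $\tilde S$ of $S$, independent of $\F_u$;
\item a $\G$-measurable random map $\Psi$ with the properties in Lemma \ref{lem:det};
\item a random vector $\tilde X$ with the same conditional law given $\F_u$ as $X(t)$,
\end{itemize}
such that
\[
\tilde X=\Psi(\sqrt V\,\xi)\quad\text{on }\{V>0\},\qquad\text{where}\quad V=V_{u,t}:=\int_u^ta(s)^2\,d\tilde S(s).
\]
\end{lemma}

\begin{proof}
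On $[u,t]$ the functions $G(s)=g(s,X)$, $a(s)$ and
$C(s)=(G(s)G(s)^{\mathsf T}-a(s)^2I)^{1/2}$
are $\F_u$-measurable. Take copies $\tilde S,\tilde Z'$ of $S,Z'$ and Brownian motions $B^1,B^2$ in $\R^d$, independent of each other and of $\F_u$. For $s\in[u,t]$ set
\[
M^1(s)=\int_u^sa\,d(B^1\circ\tilde S),\qquad
M^2(s)=\int_u^sC\,d(B^2\circ\tilde S)+\int_u^sG\,d\tilde Z' .
\]
Given $\F_u$, both $M^1+M^2$ and $\int_u^\cdot G\,dZ$ have independent increments. The characteristic functions of their increments agree, by \eqref{eq:laplace} and the identity $a^2|\theta|^2+|C\theta|^2=|G^{\mathsf T}\theta|^2$. So the two processes have the same conditional law. By Picard iteration, $X(t)$ is a measurable function of $X|_{[-r,u]}$ and $\int_u^\cdot G\,dZ$. Let $\tilde X$ be the same function of $X|_{[-r,u]}$ and $M^1+M^2$.

Let $\G_0$ be generated by $\F_u,\tilde S,B^2,\tilde Z'$. Given $\G_0$, the process $M^1$ is centred Gaussian with independent increments, and $M^1(s)$ has covariance $V_{u,s}I$. On $\{V>0\}$ put
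\[
\gamma(s)=V_{u,s}/V,\qquad \xi=M^1(t)/\sqrt V,\qquad \beta(s)=M^1(s)-\gamma(s)M^1(t).
\]
Given $\G_0$, the vector $\xi$ is standard Gaussian and uncorrelated with $\beta$, hence independent of it. On $\{V=0\}$ take $\beta=0$, let $\Psi$ be the identity, and let $\xi$ be an additional independent Gaussian vector.

Set $\G=\G_0\vee\sigma(\beta)$. On $\{V>0\}$ we have $M^1+M^2=\gamma\sqrt V\xi+(\beta+M^2)$. Lemma \ref{lem:det} with $w=\beta+M^2$ provides $\Psi$.
\end{proof}

The variance $V$ is unlikely to be small if $a$ is large for some time. Indeed, $\mathbf 1_{\{V<R^2\}}\leq e^{1-V/R^2}$, so \eqref{eq:laplace} gives, for $b,h,R>0$,
\begin{equation}\label{eq:smallV}
\PP(V_{u,t}<R^2\mid\F_u)\leq e^{1-h\phi(b^2/R^2)}
\quad\text{on }\big\{|\{s\in(u,t]:a(s)\geq b\}|\geq h\big\}.
\end{equation}
In turn, a large variance produces a large value of $a$ one period later with probability bounded below.

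\begin{corollary}\label{cor:escape}
There is $\pi_0=\pi_0(d,\rho)>0$ such that, for every window $[u,t]$ with $t+r\leq T$ and every $0<R\leq1$,
\[
\PP\big(a(t+r)\geq\omega(R)\mid\F_u\big)\geq\pi_0\,\PP(V_{u,t}\geq R^2\mid\F_u).
\]
\end{corollary}

\begin{proof}
Since $a(t+r)=\lambda(t+r,X(t))$, we may replace $X(t)$ by $\tilde X$. Condition on $\G$ and suppose that $V\geq R^2$. Then $\sqrt V\xi$ has the law of $y_0+R\xi_1$, where $y_0$ is centred Gaussian with covariance $(V-R^2)I$ and $\xi_1$ is an independent standard Gaussian vector. Condition also on $y_0$.

Let $U$ be the ball of radius $R$ around $\Psi(y_0)$. For $z\in U$ we have $|\Psi^{-1}(z)-y_0|\leq3R/2$ and $|\det D(\Psi^{-1})(z)|\geq(3/4)^d$. So the density of $\Psi(y_0+R\xi_1)$ on $U$ is at least
\[
(2\pi)^{-d/2}e^{-9/8}(3/4)^dR^{-d}.
\]
Now apply $(\mathbf A_3)$ to $U$ at time $t+r$.
\end{proof}

\subsection{Propagation of non-degeneracy}

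The next result says that, in the period $[jr,(j+1)r]$, the noise has strength at least of order $\delta_j/\delta$ for a fixed amount of time. The exceptional probability has the same order on the logarithmic scale in every period.

\begin{proposition}\label{prop:occ}
Let $j\geq0$ and let $J\subset[jr,(j+1)r]\cap[0,T]$ be an interval of positive length. There is $c\in(0,1)$ such that, for all $\delta\in(0,1]$,
\begin{equation}\label{eq:occ}
\PP\Big(\big|\{s\in J:a(s)\geq c\,\delta_j/\delta\}\big|<c\Big)\leq c^{-1}e^{-c\,\phi(\delta^{-2})}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $j$ and write $\Lambda=\phi(\delta^{-2})$. For $j=0$ the function $a$ is deterministic on $J$, and by $(\mathbf A_4)$ the event in \eqref{eq:occ} is empty for small $c$.

Assume the claim for $j$, and let $J'\subset[(j+1)r,(j+2)r]\cap[0,T]$. We may shrink $J'$ so that $J=J'-r$ is a window. Let $c$ be the constant for $J$, and put
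\[
E=\{s\in J:a(s)\geq c\,\delta_j/\delta\},\qquad N=\lfloor c^3\Lambda/4\rfloor .
\]
If $N=0$ then $\Lambda<4c^{-3}$, and the bound for $J'$ is trivial once its constant is small enough. So let $N\geq1$ and put $h=c/(2N)$. Divide $J$ into $N$ equal intervals $J_i=(u_{i-1},u_i]$. The random set $E$ is determined by $\F_{u_0}$.

Let $E_i$ be the set of $s\in J_i$ with $|E\cap(u_{i-1},s]|\geq h$. Then $|E_i|\geq|E\cap J_i|-h$. By \eqref{eq:concave},
\[
h\,\phi(c^2\delta^{-2})\geq\frac{c^3\Lambda}{2N}\geq2 .
\]
Apply \eqref{eq:smallV} on $[u_{i-1},s]$ with $b=c\delta_j/\delta$ and $R=\delta_j$, and then Corollary \ref{cor:escape}. This gives
\begin{equation}\label{eq:onetime}
\PP\big(a(s+r)\geq\omega(\delta_j)\mid\F_{u_{i-1}}\big)\geq\pi_0(1-e^{-1})\geq\pi_0/2
\quad\text{on }\{s\in E_i\}.
\end{equation}

Define
\[
Y_i=N\,\big|\{s\in J_i:a(s+r)\geq\omega(\delta_j)\}\big| .
\]
The variable $Y_i$ is $\F_{u_i}$-measurable, and it lies in $[0,1]$ because $|J|\leq1$. By \eqref{eq:onetime} and Fubini's theorem, on $\{|E|\geq c\}$,
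\[
\sum_{i=1}^N\E[Y_i\mid\F_{u_{i-1}}]\geq\frac{\pi_0N}{2}\,(|E|-Nh)\geq\frac{\pi_0cN}{4}.
\]
The martingale differences $Y_i-\E[Y_i\mid\F_{u_{i-1}}]$ are bounded by $1$. The Azuma--Hoeffding inequality and the induction hypothesis yield
\[
\PP\Big(\frac1N\sum_{i=1}^NY_i<\frac{\pi_0c}{8}\Big)\leq c^{-1}e^{-c\Lambda}+\exp\Big(-\frac{\pi_0^2c^2N}{128}\Big).
\]
Since $\omega(\delta_j)=\delta_{j+1}/\delta$, the average of the $Y_i$ equals $|\{s\in J':a(s)\geq\delta_{j+1}/\delta\}|$. As $N\geq c^3\Lambda/4-1$, we obtain \eqref{eq:occ} for $j+1$ and $J'$, with a smaller constant.
\end{proof}

\subsection{Existence and smoothness of the density}

\begin{theorem}[\textbf{Smoothness}]\label{thm:smooth}
Assume $(\mathbf A_1)$--$(\mathbf A_4)$, and let $X$ solve \eqref{eq:main}.
\begin{description}
\item[(i)] For every $t\in(0,T]$, the law of $X(t)$ has a density.
\item[(ii)] If \eqref{eq:HW} holds and $t\leq(k+1)r$, this density is $C^\infty$ and is bounded together with all its derivatives.
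\end{description}
\end{theorem}

\begin{proof}
Choose $j$ with $jr<t\leq(j+1)r$, and put $u=\max\{jr,t-\ell\}$. Apply Lemma \ref{lem:gauss} to $[u,t]$, and let $c$ be the constant of Proposition \ref{prop:occ} for this interval. By \eqref{eq:occ}, \eqref{eq:smallV} and \eqref{eq:concave},
\begin{equation}\label{eq:tail}
\PP(V<\delta_j^2)\leq c^{-1}e^{-c\phi(\delta^{-2})}+e^{1-c^3\phi(\delta^{-2})},\qquad 0<\delta\leq1.
\end{equation}

\textbf{(i)} Since $\phi$ is unbounded, letting $\delta\downarrow0$ shows that $V>0$ almost surely. Given $\G$, the vector $\tilde X$ therefore has the density
\[
q(z)=(2\pi V)^{-d/2}\exp\Big(-\frac{|\Psi^{-1}(z)|^2}{2V}\Big)\det D(\Psi^{-1})(z).
\]
The determinant is positive because $\|D\Psi-I\|\leq1/3$. Hence $X(t)$ has the density $z\mapsto\E q(z)$.

\textbf{(ii)} Now $j\leq k$, so $(\mathrm{HW}_j)$ holds. The right side of \eqref{eq:tail} is then $O(\delta_j^n)$ for every $n$. By continuity, $\delta_j$ takes every sufficiently small positive value. Thus $\E V^{-n}<\infty$ for every $n$. By the bounds on the derivatives of $\Psi^{-1}$, there are deterministic constants $C_n$ with
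\[
\sup_z\|D^nq(z)\|\leq C_n\big(1+V^{-(d+n)/2}\big),\qquad n\geq0 .
\]
We may therefore differentiate $\E q$ under the expectation any number of times, and all its derivatives are bounded.
\end{proof}

\section{Sharpness of the criterion}\label{sec:sharp}

\subsection{The model}

Let $\omega$ be any gauge, let $k\geq0$, and fix $t_*\in(kr,T]$. We take
\begin{equation}\label{eq:ex}
d=m=1,\qquad Z=B\circ S,\qquad \eta(s)=s,\qquad g(t,x)=\omega\big(2|x(t-r)|\big).
\end{equation}
Then $(\mathbf A_2)$--$(\mathbf A_4)$ hold with $\lambda(t,y)=\omega(2|y|)$ and $\rho=1/2$.

The drift is chosen so that the solution forgets all but the most recent noise. Put
\[
\ell_0=\frac{\min\{r,\;t_*-kr\}}{k+1}.
\]
Let $\kappa$ be smooth and non-increasing on $[0,\infty)$, with $\kappa(0)=1$ and $\kappa=0$ on $[\ell_0,\infty)$. Write $*$ for convolution on $[0,\infty)$. The Volterra equation
\begin{equation}\label{eq:resolvent}
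\varrho+\kappa'+\kappa'*\varrho=0
\end{equation}
has a continuous solution $\varrho$, given by its Neumann series, and the equation shows that $\varrho$ is $C^1$. Define
\begin{equation}\label{eq:exH}
H(t,x)=-\varrho(0)\,x(t)-\int_0^t\varrho'(t-s)\,x(s)\,ds .
\end{equation}
This drift is linear and satisfies $(\mathbf A_1)$.

Let $M(t)=\int_0^ta\,dZ$. Equation \eqref{eq:main} reads $X+\varrho*X=M$ on $[0,T]$, so \eqref{eq:resolvent} gives $X=M+\kappa'*M$. Integration by parts yields
\begin{equation}\label{eq:MA}
X(t)=\int_{t-\ell_0}^t\kappa(t-s)\,a(s)\,dZ(s),\qquad t\geq\ell_0 .
\end{equation}
Since $\kappa'\leq0$ and $\int\kappa'=-1$, we also have
\begin{equation}\label{eq:supX}
|X(t)|\leq2\sup_{u\leq s\leq t}|M(s)-M(u)|,\qquad 0\leq u\leq t-\ell_0 .
\end{equation}

\subsection{Loss of smoothness}

\begin{lemma}\label{lem:ball}
Let $[u,t]$ have length at most $r$, and let $b:[u,t]\to[0,b_0]$ be deterministic and Borel, with $b_0>0$. Then, for all $\delta>0$,
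\[
\PP\Big(\sup_{u\leq s\leq t}\Big|\int_u^sb\,dZ\Big|\leq\frac{b_0\delta}{4}\Big)\geq e^{-20\,r\,\phi(\delta^{-2})}.
\]
\end{lemma}

\begin{proof}
Let $W$ be a real Brownian motion. Stopping the martingale
$e^{\pi^2v/(8\varepsilon^2)}\cos(\pi W(v)/(2\varepsilon))$
at the exit time from $(-\varepsilon,\varepsilon)$ gives the classical bound
\[
\PP\Big(\sup_{[0,v]}|W|\leq\varepsilon\Big)\geq e^{-\pi^2v/(8\varepsilon^2)}.
\]
Given $S$, the process $\int_u^sb\,dZ$ has the law of $W(\int_u^sb^2\,dS)$, and this clock is at most $b_0^2(S(t)-S(u))$. Take $\varepsilon=b_0\delta/4$ and average over $S$. The probability in question is at least $\exp(-r\phi(2\pi^2\delta^{-2}))$. We conclude by \eqref{eq:concave}, since $2\pi^2<20$.
\end{proof}

\begin{theorem}[\textbf{Sharpness}]\label{thm:sharp}
Let $X$ solve \eqref{eq:main} with the data \eqref{eq:ex} and \eqref{eq:exH}, and let $t\in[t_*,T]$.
\begin{description}
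\item[(i)] If \eqref{eq:HW} fails, the density of $X(t)$ has no version which is $C^\infty$ near $0$.
\item[(ii)] If the ratio in \eqref{eq:HW} is unbounded as $\delta\downarrow0$, the density belongs to no space $L^q(\R)$ with $q>1$.
\end{description}
\end{theorem}

\begin{proof}
The density exists by Theorem \ref{thm:smooth}(i). On $[t-\ell_0,t]$ the function $a$ is $\F_{t-\ell_0}$-measurable. So \eqref{eq:MA} gives
\begin{equation}\label{eq:chi}
\chi(\theta):=\E e^{i\theta X(t)}
=\E\exp\Big(-\int_{t-\ell_0}^t\phi\big(\tfrac12\theta^2\kappa(t-s)^2a(s)^2\big)\,ds\Big).
\end{equation}
In particular, $\chi$ is positive, even and non-increasing on $[0,\infty)$.

We bound $\chi$ from below. Write $\Lambda=\phi(\delta^{-2})$, and for $0\leq j\leq k$ put
\[
t_j=t-(k-j)r,\qquad u_j=t_j-(k-j+1)\ell_0 .
\]
By the choice of $\ell_0$, we have $u_0\geq0$ and $t_j-u_j\leq r$. Hence the event
\[
\Gamma_j=\{a(s)\leq\delta_j/\delta\ \text{ for all }s\in[u_j,t_j]\}
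\]
belongs to $\F_{u_j}$. Also $\PP(\Gamma_0)=1$, because $a\leq1$.

Let $j<k$. Given $\F_{u_j}$, the integrand of $M$ on $[u_j,t_j]$ is deterministic. On $\Gamma_j$, Lemma \ref{lem:ball} shows that
\[
\sup_{u_j\leq s\leq t_j}|M(s)-M(u_j)|\leq\delta_j/4
\]
with conditional probability at least $e^{-20r\Lambda}$. When this happens, \eqref{eq:supX} gives $|X|\leq\delta_j/2$ on
\[
[u_j+\ell_0,\,t_j]=[u_{j+1}-r,\,t_{j+1}-r].
\]
Then $a\leq\omega(\delta_j)=\delta_{j+1}/\delta$ on $[u_{j+1},t_{j+1}]$, so $\Gamma_{j+1}$ occurs. Therefore $\PP(\Gamma_k)\geq e^{-20kr\Lambda}$. Since $[u_k,t_k]=[t-\ell_0,t]$, restricting the expectation in \eqref{eq:chi} to $\Gamma_k$ yields
\begin{equation}\label{eq:lower}
\chi(1/\delta_k)\geq\exp\big(-(20k+1)\,r\,\phi(\delta^{-2})\big),\qquad 0<\delta\leq1 .
\end{equation}
Consequently, if $\chi(\theta)=O(\theta^{-\nu})$ as $\theta\to\infty$ for some $\nu>0$, then
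\begin{equation}\label{eq:limsup}
\limsup_{\delta\downarrow0}\frac{\log(1/\delta_k)}{\phi(\delta^{-2})}\leq\frac{(20k+1)\,r}{\nu}.
\end{equation}

\textbf{(i)} Suppose that the density is $C^\infty$ near $0$. Let $p_\varepsilon$ be its convolution with the centred Gaussian density of variance $\varepsilon$. For every $n$,
\[
\int_\R\theta^{2n}\chi(\theta)e^{-\varepsilon\theta^2/2}\,d\theta=2\pi(-1)^n\,p_\varepsilon^{(2n)}(0),
\]
and the right side stays bounded as $\varepsilon\downarrow0$. By monotone convergence, $\theta^{2n}\chi(\theta)$ is integrable. As $\chi$ is monotone on $[0,\infty)$, it follows that $\chi(\theta)=O(\theta^{-2n-1})$. So \eqref{eq:limsup} holds for arbitrarily large $\nu$, which is \eqref{eq:HW}.

\textbf{(ii)} Suppose that the density lies in $L^q$ with $q>1$. It also lies in $L^1$, so we may assume $q\leq2$. By the Hausdorff--Young inequality, $\chi\in L^{q'}$ with $q'=q/(q-1)$. Monotonicity gives $\chi(\theta)=O(\theta^{-1/q'})$, and \eqref{eq:limsup} shows that the ratio is bounded.
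\end{proof}

Combining the two theorems with Section \ref{sec:examples} gives the answer to the questions of the Introduction.

\begin{corollary}
Fix $\phi$, a gauge $\omega$, and $t\in(0,T]$ with $kr<t\leq(k+1)r$. Then $X(t)$ has a smooth density for every equation satisfying $(\mathbf A_1)$--$(\mathbf A_4)$ if and only if \eqref{eq:HW} holds. In particular, for $\phi(u)=u^{\alpha/2}$ with $0<\alpha\leq2$:
\begin{description}
\item[(i)] if $\omega(R)\geq\exp(-C(\log1/R)^b)$ for some $C,b$ and all small $R$, the density is smooth at all positive times;
\item[(ii)] if $\omega(R)=\exp(-R^{-p})$, smoothness on $(r,2r]$ is guaranteed if and only if $p<\alpha$;
\item[(iii)] for this gauge, every $p>0$ and every $t>2r$, there is an equation whose density at time $t$ belongs to no $L^q$ with $q>1$.
\end{description}
\end{corollary}

\begin{remark}
The failure is not caused by rough coefficients. In the examples for (ii) and (iii), the drift is linear and the noise coefficient is $y\mapsto\exp(-|2y|^{-p})$, which is smooth with bounded derivatives of all orders.
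\end{remark}

\begin{remark}
Condition $(\mathbf A_4)$ cannot be dropped. If the noise coefficient vanishes on a subinterval of $[0,r]$, take $\ell_0$ smaller than its length. By \eqref{eq:MA}, the solution then equals $0$ at the right endpoint. Like Theorem \ref{thm:sharp}, this uses the memory of the drift. The necessity of \eqref{eq:HW} is a statement about the class of hereditary drifts, and a particular equation may have smooth densities without it.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:det}}\label{app}

Let $\mathcal B$ be the Banach space of c\`adl\`ag functions $h:[u,t]\to\R^d$ with $h(u)=0$, under the uniform norm. For $h\in\mathcal B$, let $\bar h\in\DD$ equal $x^0$ on $[-r,u]$, equal $x^0(u)+h$ on $[u,t]$, and stay constant after $t$. Define $F:\mathcal B\to\mathcal B$ by
\[
F(h)(s)=\int_u^sH(v,\bar h)\,dv .
\]
The directional derivatives of $H$ are measurable in $v$, as limits of difference quotients. By $(\mathbf A_1)$, the Taylor remainders are bounded uniformly in $v$. Hence $F$ is $C^\infty$ with $\|D^nF\|\leq\ell K_n$, and in particular $\|DF\|\leq1/4$.

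By the contraction principle and the inverse function theorem, $\mathrm{id}-F$ is a $C^\infty$ diffeomorphism of $\mathcal B$. Its inverse $\Theta$ satisfies
\[
D\Theta=(I-DF\circ\Theta)^{-1},\qquad \|D\Theta-I\|\leq\sum_{n\geq1}4^{-n}=\frac13 .
\]
Differentiating the first identity repeatedly bounds $D^n\Theta$ in terms of $K_1,\dots,K_n$.

We have $\Psi(y)=x^0(u)+\Theta(\gamma y+w)(t)$. Since $0\leq\gamma\leq1$ and $\gamma(t)=1$, it follows that $\|D\Psi-I\|\leq1/3$ and $\|D^n\Psi\|\leq\sup\|D^n\Theta\|$. Thus $\Psi$ is the identity plus a contraction, and so it is a diffeomorphism of $\R^d$. Finally, $D(\Psi^{-1})=(D\Psi\circ\Psi^{-1})^{-1}$ has norm at most $3/2$. Differentiating this identity gives the remaining bounds. \qed

\end{document}
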